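\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\be}{\beta}
\newcommand{\e}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The boundary of a connectedness locus]{The connectedness locus for a family of self-affine sets has a boundary of dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A_{\be_1,\be_2}$ be the attractor of the two maps $(x,y)\mapsto\bigl(\frac{x\pm1}{\be_1},\frac{y\pm1}{\be_2}\bigr)$, and let $\cS$ be the set of parameters for which it is disconnected. We prove that the boundary of $\cS$ has Hausdorff dimension~$2$ and zero area. We show that $\cS$ has infinitely many components, and that they accumulate at every point of an open part of the boundary which itself has dimension~$2$. We also show that $A_{\be_1,\be_2}$ can have infinitely many holes for $\be_1,\be_2$ arbitrarily close to~$1$, and that its boundary has lower box dimension greater than~$1$ for all distinct $\be_1,\be_2\in(1,2)$. This answers three questions of Hare and Sidorov. No proof is computer-assisted.
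\end{abstract}

\maketitle

\section{Introduction}

For $\be_1,\be_2>1$ consider the contractions $T_{\pm1}(x,y)=\bigl(\frac{x\pm1}{\be_1},\frac{y\pm1}{\be_2}\bigr)$, and write $A=A_{\be_1,\be_2}$ for their attractor. This set is connected if $T_1(A)$ meets $T_{-1}(A)$, and is a Cantor set otherwise \cite{Hata}. Our subject is the boundary between these two kinds of behaviour.

The interesting case is that of distinct $\be_1,\be_2\in(1,2)$, and by symmetry we take $\be_1>\be_2$. We put $\la=1/\be_1$, $\mu=1/\be_2$ and identify $(\be_1,\be_2)$ with the point $\tau=(\la,\mu)$ of
\[
\Delta=\{(\la,\mu):1/2<\la<\mu<1\}.
\]
For a series $q(z)=\sum q_nz^n$ we write $\pi(q)=\pi_\tau(q)=(q(\la),q(\mu))$, and we say that $q$ \emph{vanishes at} $\tau$ if $\pi_\tau(q)=0$. The coefficients $q_n$ will also be called digits, and $q$ is \emph{binary} if they lie in $\{0,1\}$. After an affine change of coordinates,
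\[
A=\{\pi(a): a\text{ is a binary power series}\}.
\]

\subsection{The sets $\cS$ and $\cN$}

Let $\cS\subset\Delta$ be the open set of parameters for which $A$ is disconnected, and let $\cN=\Delta\setminus\cS$ be the \emph{connectedness locus}. Their common boundary in $\Delta$ is denoted by $\partial\cS$. Put
\[
\cB=\Bigl\{1+\sum_{n\ge1}f_nz^n: f_n\in\{-1,0,1\}\Bigr\},
\]
with the product topology. Then $\tau\in\cN$ if and only if some $f\in\cB$ vanishes at $\tau$.

The set $\cN$ was studied by Shmerkin and Solomyak \cite{ShSo}, who showed that it contains the region $\la\mu\ge1/2$. Solomyak \cite{Sol} found an explicit piecewise algebraic outer bound for $\cN$, and showed that $\cN$ has cusps at certain algebraic points. Rosler \cite{Ros} proved that $\cN$ is the closure of its interior, apart from possible isolated points. Our first result shows that the true boundary is as large as it can be in terms of dimension.

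\begin{thm}\label{thm:boundary}
The set $\partial\cS$ has Hausdorff dimension $2$ and Lebesgue measure~$0$.
\end{thm}

The first assertion is the analogue for this family of Shishikura's theorem on the Mandelbrot set \cite{Shi}. The second says that almost every connected attractor stays connected under all small perturbations.

\subsection{The components of $\cS$}

With the help of a computer, Hare and Sidorov \cite{HS} found one island of $\cS$ which is cut off from its main body. They asked whether the number of components is finite \cite[Section~8, Question~10]{HS}.

For $k\ge4$ let $\tau_k\in\Delta$ be the pair of roots of $1-2z+2z^{k+1}$ in $(1/2,1)$. These are the corners of the outer bound described in \cite{Sol} and \cite[Section~6]{HS}.

\begin{thm}\label{thm:islands}
The set $\cS$ has infinitely many components. More precisely, there is an open set $V\subset\Delta$ such that
\begin{enumerate}
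\item[(i)] every neighbourhood of every point of $V\cap\partial\cS$ contains infinitely many components of $\cS$;
\item[(ii)] $\tau_k\in V\cap\partial\cS$ for all $k\ge4$;
\item[(iii)] $\dim_H(V\cap\partial\cS)=2$.
\end{enumerate}
\end{thm}

The closest earlier results concern the conformal counterpart of $\cN$, the set of complex zeros of series in $\cB$. For that set Bandt \cite{Bandt} verified one hole, and Calegari, Koch and Walker \cite{CKW} verified an infinite sequence of holes converging to a particular point. Espigule has obtained infinitely many holes for larger digit sets \cite{Esp1}, and has shown that the boundaries of these conformal loci are porous away from the real axis \cite{Esp2}. In particular, their dimension there is locally less than~$2$.

The proof of Theorem~\ref{thm:islands} rests on two observations. Near a dense set of boundary points, $\cN$ looks like the attractor with three digits, and the multiples $(1+z^i)f$ of a vanishing series $f$ make two pieces of that attractor meet on both sides of a gap. Secondly, for suitable $\la$, the greedy expansion in base $\la$ minimizes the value at $\mu$. This both keeps the gap open and produces many boundary points.

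We do not prove that one can take $V=\Delta$, even after discarding isolated points of $\cN$. The corresponding statement in the conformal case is a conjecture from \cite{CKW}.

\subsection{The set $A$}

It is shown in \cite{HS} that $A$ has non-empty interior if $\be_1,\be_2<1.202$. Questions~11 and~12 of that paper ask whether $A$ is simply connected for $\be_1,\be_2$ close to $1$, and whether the lower box (or Hausdorff) dimension of $\partial A$ always exceeds $1$.

\begin{thm}\label{thm:holes}
For every $\e>0$ there exist $1<\be_2<\be_1<1+\e$ such that $A$ is connected and $\R^2\setminus A$ has infinitely many components. These attractors are not simply connected.
\end{thm}

\begin{thm}\label{thm:box}
For all $1<\be_2<\be_1<2$ we have $\underline{\dim}_B\,\partial A>1$.
\end{thm}

\section{Highest and lowest points}\label{sec:tools}

Let $X,Y\subset\R^2$ be compact. We say that a point $P$ \emph{lies between $X$ and $Y$} if $X$ misses the closed vertical ray going down from $P$, and $Y$ misses the closed vertical ray going up from $P$. This property survives small perturbations of $P$, and of $X$ and $Y$ in the Hausdorff metric.

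\begin{lemma}\label{lem:loop}
Let $X$ and $Y$ be path connected, and let $P$ lie between them. If $X\cap Y$ contains a point strictly to the left of $P$ and a point strictly to the right of $P$, then $X\cup Y$ contains a loop which winds once around $P$.
\end{lemma}

\begin{proof}
Join the two points by a path in $X$ and by a path in $Y$. As seen from $P$, the argument has a continuous branch in $(-\pi/2,3\pi/2)$ along the first path, and one in $(-3\pi/2,\pi/2)$ along the second. These branches agree at the right point and differ by $2\pi$ at the left point.
\end{proof}

The next statement is the simplest case of Descartes' rule of signs.

\begin{lemma}\label{lem:sign}
Let $g\ne0$ be a power series with bounded coefficients such that $g_n\ge0$ for $n<m$ and $g_n\le0$ for $n\ge m$. If $g(\la)=0$, then $g(\mu)<0$.
\end{lemma}

\begin{proof}
Some coefficient is positive, so $z^{-m}g(z)$ is strictly decreasing on $(0,1)$.
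\end{proof}

For $D\in\{1,2\}$ let $\cX_D$ and $\cY_D$ be the sets of power series with digits in $\{0,\dots,D\}$ and with constant term $0$ and $1$ respectively.

\begin{lemma}\label{lem:gap}
Let $a=1+Dz^m/(1-z)$ with $m\ge2$, and suppose that no point of $\pi(\cX_D)$ lies directly below $\pi(a)$. Then for every $x>a(\la)$ close enough to $a(\la)$, some point $(x,y)$ lies between $\pi(\cX_D)$ and $\pi(\cY_D)$.
\end{lemma}

\begin{proof}
Let $\cY'$ be the compact set of those $q\in\cY_D$ which have a non-zero digit among $q_1,\dots,q_{m-1}$. If $q\in\cY'$ and $q(\la)=a(\la)$, then $q(\mu)<a(\mu)$ by Lemma~\ref{lem:sign}. Hence a point slightly below $\pi(a)$ lies between $\pi(\cX_D)$ and $\pi(\cY')$. It still does so when moved slightly to the right. All other $q\in\cY_D$ satisfy $q(\la)\le a(\la)$.
\end{proof}

\begin{defn}
A binary power series $d$ is \emph{greedy} if $\sum_{i>n}d_i\la^i<\la^n$ for all $n\ge0$.
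\end{defn}

\begin{prop}\label{prop:greedy}
Let $F=1-2z+cz^j$, where $c\in\{1,2\}$ and $j\ge2$, and suppose that $F(\la)=0$ and $F(\mu)\le0$. Let $d$ be greedy, and let $q\ne d$ be a power series with digits in $\{0,1,2\}$ and $q(\la)=d(\la)$. Then $q(\mu)\ge d(\mu)$, and the inequality is strict if $F(\mu)<0$.
\end{prop}

\begin{proof}
The power series $h=(d-q)/F$ has integer coefficients. We claim that they are non-negative. Truncate the identity $d-q=Fh$ after degree $n$ and evaluate at $\la$. Using $F(\la)=0$, and putting $h_i=0$ for $i<0$, we obtain
\[
h_n\la^n-c\sum_{n-j<i<n}h_i\la^{i+j}
=\sum_{i\le n}(d_i-q_i)\la^i
=\sum_{i>n}(q_i-d_i)\la^i>-\la^n .
\]
If $h_i\ge0$ for $i<n$, this gives $h_n>-1$. The claim follows by induction.

Since $F$ is strictly convex on $[0,1]$, its only zero in $[0,\mu)$ is a simple zero at $\la$, and $F<0$ on $(\la,\mu)$. So $(d-q)/F$ is analytic at every point of $[0,\mu)$. By Pringsheim's theorem, a series with non-negative coefficients is singular at the positive point of its circle of convergence. Thus $h$ converges on $[0,\mu)$. Choose $m$ with $h_m\ge1$. Then $d(t)-q(t)\le F(t)t^m$ for $\la<t<\mu$, and we let $t\to\mu$.
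\end{proof}

\section{A criterion for islands}\label{sec:criterion}

\begin{defn}
A point $\tau_0=(\la_0,\mu_0)\in\cN$ is \emph{simple} if exactly one $g\in\cB$ vanishes at $\tau_0$, and $\la_0$ and $\mu_0$ are simple zeros of $g$. We call $g$ the series of $\tau_0$.
\end{defn}

By a \emph{cylinder} we mean the set of all series in $\cB$ with a given initial segment of coefficients.

\subsection{The local structure of $\cN$}

\begin{lemma}\label{lem:chart}
Let $\tau_0$ be simple with series $g$, and let $0<\e\le1/3$. There are arbitrarily short open intervals $I\ni\la_0$, $J\ni\mu_0$ such that the following holds for every sufficiently small cylinder $\cC\ni g$.
\begin{enumerate}
\item[(i)] Each $f\in\cC$ satisfies $|f'/g'(\la_0)-1|<\e$ on $I$ and $|f'/g'(\mu_0)-1|<\e$ on $J$. It vanishes at exactly one point $\zeta(f)\in I\times J$, and $\zeta:\cC\to\cN$ is continuous.
\item[(ii)] There is an open neighbourhood $V_0\subset I\times J$ of $\tau_0$ such that every $f\in\cB$ which vanishes at a point of $V_0$ belongs to $\cC$.
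\item[(iii)] Let $f$ and $f-z^nq$ belong to $\cC$, where $q$ is a power series, and let $\zeta(f)=(\la,\mu)$. Then
\[
\zeta(f-z^nq)=\Bigl(\la+\la^n\frac{q(\la)+o(1)}{f'(\la)},\ \mu+\mu^n\frac{q(\mu)+o(1)}{f'(\mu)}\Bigr)
\]
as $n\to\infty$, uniformly in $f$ and $q$.
\item[(iv)] The image under $\zeta$ of any cylinder in $\cC$ is path connected.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\cC$ shrinks, its members tend to $g$ locally uniformly in the unit disc. This gives (i). Part (ii) follows from the compactness of $\cB\setminus\cC$.

For (iii), the new zero $\tilde\la$ satisfies $f(\tilde\la)=\tilde\la^nq(\tilde\la)$, and the coefficients of $q$ are bounded by $2$. By the mean value theorem $\tilde\la-\la$ is exponentially small in $n$. Hence $\tilde\la^n/\la^n\to1$, and the formula follows. The second coordinate is treated in the same way.

The argument for (iv) is that of Bousch \cite{Bousch} and Odlyzko and Poonen \cite{OP}. A continuous map from $\{-1,0,1\}^{\mathbb N}$ to $\R^2$ has path connected image if, for every cylinder, the images of its three immediate subcylinders meet pairwise; see \cite[Lemma~4.1]{OP} and \cite[Section~7]{HS}. Suppose that a cylinder prescribes the $n$ coefficients of a polynomial $p$. Its three subcylinders contain $p$, $p/(1-z^n)$ and $p/(1+z^n)$, which have the same zeros in the unit disc.
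\end{proof}

\begin{lemma}\label{lem:bdry}
If $\tau$ is simple and all but finitely many coefficients of its series $g$ equal $1$, then $\tau\in\partial\cS$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:chart}(ii), any $f\in\cB$ which vanishes close enough to $\tau$ agrees with $g$ up to the last coefficient different from $1$. So $f\le g$ on $(0,1)$. There are points $\la'$ arbitrarily close to $\la$ with $g(\la')<0$, and then $(\la',\mu)\in\cS$.
\end{proof}

\begin{defn}
A point $\tau\in\cN$ is a \emph{tip} of sign $\sigma\in\{\pm1\}$ if there is an $n_0$ such that every $f\in\cB$ vanishing at $\tau$ has $f_n=\sigma$ for all $n\ge n_0$.
\end{defn}

\begin{lemma}\label{lem:tips}
With $V_0$ as in Lemma~\ref{lem:chart}, every point of $V_0\cap\partial\cS$ has tips arbitrarily close to it.
\end{lemma}

\begin{proof}
Choose an even integer $m$ such that $\mu^m<\la$ near the given point, and choose $(\la_1,\mu_1)\in\cS$ very close to that point. The function
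\[
\Phi(\la,\mu)=(\la-\la_1)^m+(\mu-\mu_1)^m
\]
attains its minimum over $\cN$ at a nearby point $\tau=(\la,\mu)\in V_0$. We show that $\tau$ is a tip.

Let $f\in\cB$ vanish at $\tau$, let $\sigma=\pm1$, and suppose that $f_n\ne\sigma$ for a large $n$. Then $f+\sigma z^n\in\cC$. By Lemma~\ref{lem:chart}, $\zeta(f+\sigma z^n)=\tau+(u,v)$, where $|u|\asymp\la^n$ and $|v|\asymp\mu^n$ uniformly in $f$. The signs of $u$ and $v$ are those of $-\sigma g'(\la_0)$ and $-\sigma g'(\mu_0)$. The resulting change in $\Phi$ is
\[
\begin{cases}
(1+o(1))\,m(\mu-\mu_1)^{m-1}v&\text{if }\mu\ne\mu_1,\\
(1+o(1))\,m(\la-\la_1)^{m-1}u&\text{if }\mu=\mu_1,
\end{cases}
\]
where in the second case we used $v^m=o(u)$. For one value of $\sigma$, independent of $f$, this is negative for all $n$ beyond some $n_0$, also independent of $f$. By minimality, $f_n=\sigma$ for $n\ge n_0$.
\end{proof}

\subsection{Loops in $\cN$}

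The blow-up used below is the self-affine version of Solomyak's asymptotic similarity theorem \cite{Sol05}; see also \cite{CKW}. For $i\ge1$ put
\[
c_i=1-z^i+\frac{z^{i+1}}{1-z},\qquad\text{so that}\quad c_i(\la)=1+\la^i\,\frac{2\la-1}{1-\la}.
\]

\begin{thm}\label{thm:tool}
Let $\tau_0$ be a simple point whose series begins with $1-z-\dots-z^k$. Suppose that a point $P=(x,y)$ with
\[
c_k(\la_0)<x<\min\{c_1(\la_0),1/\la_0\}
\]
lies between $\pi_{\tau_0}(\cX_2)$ and $\pi_{\tau_0}(\cY_2)$. Then $\tau_0$ has an open neighbourhood $V_0$ such that every neighbourhood of every point of $V_0\cap\partial\cS$ contains infinitely many components of $\cS$.
\end{thm}

\begin{proof}
Let $\cE$ be the set of Laurent series with digits in $\{0,1,2\}$ and finitely many negative powers. Any $q\in\cE\setminus(\cX_2\cup\cY_2)$ has $q(\la)\ge1/\la$. Consequently, there is an $\e\in(0,1/3]$ such that for all $\tau=(\la,\mu)$ near $\tau_0$:
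\begin{enumerate}
\item[(a)] $P$ lies between $\pi_\tau(\cX_2)$ and $\pi_\tau(\cY_2)$, and $c_k(\la)<x<c_1(\la)$;
\item[(b)] the distance from $P$ to $\pi_\tau(\cE)$ is at least $4\e|P|$.
\end{enumerate}
Apply Lemma~\ref{lem:chart} with this $\e$. We take $I\times J$ so small that (a) and (b) hold on it, and $\cC$ so small that all its members begin with $1-z-\dots-z^k$. By Lemma~\ref{lem:tips}, it suffices to find components of $\cS$ shrinking to a given tip $\tau=(\la,\mu)\in V_0$.

Let $\sigma$ and $n_0$ be as in the definition of a tip, and fix $f\in\cC$ vanishing at $\tau$. For large $s$ define
\[
\Lambda_s(\la',\mu')=\sigma\bigl(\la^{-s}f'(\la)(\la'-\la),\ \mu^{-s}f'(\mu)(\mu'-\mu)\bigr).
\]
As $q$ runs over $\cX_2$, or over $\cY_2$, the series $f-\sigma z^sq$ runs over a cylinder in $\cC$. Put
\[
\phi_s(q)=\Lambda_s\,\zeta(f-\sigma z^sq).
\]
By Lemma~\ref{lem:chart}, the sets $X_s=\phi_s(\cX_2)$ and $Y_s=\phi_s(\cY_2)$ are path connected subsets of $\Lambda_s(\cN)$, and $\phi_s\to\pi_\tau$ uniformly. So $P$ lies between $X_s$ and $Y_s$ for large $s$.

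\smallskip\noindent
\emph{Step 1: $X_s$ and $Y_s$ meet on both sides of $P$.} Let $i\in\{1,k\}$. For $h\in\cC$ put
\begin{align*}
a(h)&=c_i+z^ih=1+\sum_{n\ge1}(1+h_n)z^{n+i}\in\cY_2,\\
b(h)&=c_i-h=\sum_{0<n<i}z^n+\sum_{n>i}(1-h_n)z^n\in\cX_2.
\end{align*}
The second formula uses $h_1=\dots=h_i=-1$. The map $h\mapsto f-\sigma z^sa(h)$ sends $\cC$ into itself, and each coefficient of the image depends only on earlier coefficients of $h$. It therefore has a fixed point $h$. As $a(h)-b(h)=(1+z^i)h$, we have
\[
f-\sigma z^sa(h)=h,\qquad f-\sigma z^sb(h)=\bigl(1+\sigma z^s(1+z^i)\bigr)h .
\]
Both series vanish at $\zeta(h)$, so $\phi_s(a(h))=\phi_s(b(h))\in X_s\cap Y_s$. When $s\to\infty$ we have $h\to f$, and this common point tends to $\pi_\tau(c_i)$. By (a), for large $s$ it is to the left of $P$ if $i=k$ and to the right of $P$ if $i=1$.

\smallskip\noindent
\emph{Step 2: the point $\omega_s=\Lambda_s^{-1}(P)$ belongs to $\cS$ for large $s$.} Suppose not. Along a subsequence there are series in $\cB$ vanishing at $\omega_s$ which converge to some $\tilde f$ vanishing at $\tau$. Eventually they agree with $\tilde f$ up to degree $n_0$, so they have the form $\tilde f-\sigma z^sq^{(s)}$ with $q^{(s)}\in\cE$. Since $\omega_s-\tau$ is exponentially small,
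\[
\pi_{\omega_s}(q^{(s)})=\sigma\,\pi_{\omega_s}(z^{-s}\tilde f)\longrightarrow
\Bigl(\frac{\tilde f'(\la)}{f'(\la)}\,x,\ \frac{\tilde f'(\mu)}{f'(\mu)}\,y\Bigr).
\]
By Lemma~\ref{lem:chart}(i), the limit is within $3\e|P|$ of $P$. This contradicts (b).

\smallskip
By Step~1 and Lemma~\ref{lem:loop}, the set $\Lambda_s^{-1}(X_s\cup Y_s)\subset\cN$ contains a loop winding around $\omega_s$. The component of $\cS$ containing $\omega_s$ lies in the convex hull of this loop, and these hulls shrink to $\tau$. Every component has positive diameter, so infinitely many different ones occur.
\end{proof}

\section{$\cS$ has infinitely many components}\label{sec:islands}

We apply Theorem~\ref{thm:tool} to two sequences of points. For $k\ge4$ put
\[
g_k=\frac{1-2z+2z^{k+1}}{1-z}=1-z-\dots-z^k+z^{k+1}+z^{k+2}+\cdots.
\]

\begin{lemma}\label{lem:apply}
Let $\tau=(\la,\mu)$ be simple with series $g_k-d$, where $d$ is binary and divisible by $z^{k+1}$. Put
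\[
b=z+\dots+z^{k-1}+(1+z^k)d.
\]
Suppose that $\la<2/3$, that $b/z$ is greedy, and that some $F$ satisfies the hypothesis of Proposition~\ref{prop:greedy}. Then Theorem~\ref{thm:tool} applies to $\tau$.
\end{lemma}

\begin{proof}
Let $a=1+2z^{2k+1}/(1-z)$. Comparing coefficients, we find
\begin{equation}\label{eq:touch}
a-b=(1+z^k)(g_k-d),
\end{equation}
so $\pi(a)=\pi(b)$. By Proposition~\ref{prop:greedy}, applied to $b/z$, no point of $\pi(\cX_2)$ lies directly below this point. In view of Lemma~\ref{lem:gap}, it remains to check that
\begin{equation}\label{eq:position}
c_k(\la)\le a(\la)<\min\{c_1(\la),1/\la\}.
\end{equation}
Put $\gamma=(2\la-1)/(1-\la)<1$, so that $c_i(\la)=1+\la^i\gamma$. The equation $g_k(\la)=d(\la)$ reads
\[
\gamma=\frac{2\la^{k+1}}{1-\la}-d(\la),\qquad\text{where}\quad 0\le d(\la)\le\frac{\la^{k+1}}{1-\la}.
\]
Hence $\la^k\gamma\le a(\la)-1\le2\la^k\gamma$. Finally, $2\la^k<1/2$, while $\la$ and $1/\la-1$ both exceed $1/2$. This gives \eqref{eq:position}.
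\end{proof}

\subsection{The corners}

\begin{prop}\label{prop:corner}
For $k\ge4$ we have $\tau_k\in\partial\cS$, and Theorem~\ref{thm:tool} applies to $\tau_k$.
\end{prop}

\begin{proof}
The strictly convex function $F=1-2z+2z^{k+1}$ is positive at $1/2$ and at $1$, and negative at $2/3$. So it has two simple zeros $\la<2/3<\mu$ in $(1/2,1)$. By Lemma~\ref{lem:sign}, applied to $f-g_k$, no $f\in\cB$ other than $g_k$ vanishes at $\tau_k$. Thus $\tau_k$ is simple, and it lies in $\partial\cS$ by Lemma~\ref{lem:bdry}.

We use Lemma~\ref{lem:apply} with this $F$ and $d=0$. Here $a(\la)=1+\la^k\gamma$, so \eqref{eq:touch} gives
\[
\la+\dots+\la^{k-2}=1+\la^k\gamma-\la^{k-1}<1 .
\]
Hence $b/z=1+z+\dots+z^{k-2}$ is greedy.
\end{proof}

This already shows that $\cS$ has infinitely many components.

\subsection{The multinacci points}\label{ssec:multi}

In this subsection $k$ is large and $\la\in(1/2,1)$ is defined by
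\begin{equation}\label{eq:multi}
\la+\dots+\la^{k-1}=1,\qquad\text{equivalently,}\quad 1-2\la+\la^k=0.
\end{equation}
Note that $\la\to1/2$ as $k\to\infty$.

Let $\Sigma$ be the set of binary power series with no $k-2$ consecutive ones. Cutting a tail of $d\in\Sigma$ into blocks of length $k-2$, we get, for $0<t<1$,
\begin{equation}\label{eq:theta}
\sum_{i>n}d_it^i\le\theta(t)\,t^n,\qquad \theta(t)=\frac{t+\dots+t^{k-3}}{1-t^{k-2}}.
\end{equation}
By \eqref{eq:multi}, $\theta(\la)<1$. So every member of $\Sigma$ is greedy. Put
\[
d^*=\frac{z^{2k-1}}{1-z^{k-1}}\in\Sigma,\qquad f^*=g_k-d^*.
\]
By \eqref{eq:multi}, both $g_k(\la)$ and $d^*(\la)$ equal $\la^{2k}/(1-\la)$. Hence $f^*(\la)=0$. This zero is simple for large $k$, since $f^*\to(1-2z)/(1-z)$ locally uniformly in the unit disc.

To find a second zero, put $z=e^{-s/k}$. Then $(1-z)f^*(z)\to2e^{-s}-1$ locally uniformly in $\operatorname{Re}s>0$. So $f^*$ has a simple real zero $\mu$ with
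\begin{equation}\label{eq:mu}
\mu\to1,\qquad \mu^k\to1/2\qquad(k\to\infty).
\end{equation}
Write $\tau_k^*=(\la,\mu)$. By \eqref{eq:multi} and \eqref{eq:mu}, the strict form of Proposition~\ref{prop:greedy} holds at $\tau_k^*$, with $F=1-2z+z^k$.

\begin{prop}\label{prop:multi}
For large $k$ the point $\tau_k^*$ is simple with series $f^*$, and Theorem~\ref{thm:tool} applies to it.
\end{prop}

\begin{proof}
Write $f\in\cB$ as $f=\frac{1-2z}{1-z}+e$, where $e\in\cX_2$. Then $f(\la)=0$ if and only if $e(\la)=\gamma$, where now $\gamma=\la^k/(1-\la)$. Among all such $e$, take one which maximizes $e(\mu)$, and call the maximum $W$. Comparing with $f^*$, we have
\begin{equation}\label{eq:W}
(1-\mu)W\ge2\mu-1=1-o(1).
\end{equation}
Since $\gamma<\la^{k-2}$, we have $e_n=0$ for $n\le k-2$. We claim that $e_{k-1}=e_k=0$ as well. Observe that
\[
\gamma-\la^{k-1}=\la^{k-1}\gamma,\qquad \gamma-2\la^k=\la^k\gamma,\qquad\gamma-\la^k=\la\gamma.
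\]
Suppose that $e_{k-1}\ge1$ or $e_k=2$. By the first two identities, removing $z^{k-1}$ or $2z^k$ from $e$ leaves a series divisible by $z^{2k-2}$. So
\[
(1-\mu)W\le2(1-\mu)+2\mu^{2k-2}=1/2+o(1).
\]
Suppose instead that $e_{k-1}=0$ and $e_k=1$. By the third identity, $e=z^k+z\tilde e$ with $\tilde e\in\cX_2$ and $\tilde e(\la)=\gamma$. So $W\le\mu^k+\mu W$, and again $(1-\mu)W\le1/2+o(1)$. Both cases contradict \eqref{eq:W}, which proves the claim.

Thus the maximizing series is $f=g_k-q$, where $q$ has digits in $\{0,1,2\}$, $q(\la)=d^*(\la)$ and $q(\mu)\le d^*(\mu)$. Proposition~\ref{prop:greedy} forces $q=d^*$. We conclude that $f(\mu)<0$ for every $f\in\cB\setminus\{f^*\}$ with $f(\la)=0$, so $\tau_k^*$ is simple.

To apply Lemma~\ref{lem:apply} we must check that $\sum_{i>n}b_i\la^i<\la^n$ for all $n\ge1$. The series $(1+z^k)d^*$ is binary with at most two consecutive ones, so it belongs to $\Sigma$. This settles the case $n\ge k-1$, and shows that the value of this series at $\la$ is less than $\la^k$. For $1\le n<k-1$ the sum is therefore less than $\la^{n+1}+\dots+\la^k$, which is at most $\la^n$ by \eqref{eq:multi}.
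\end{proof}

\section{The dimension of $\partial\cS$}

\begin{prop}\label{prop:dim}
Let $r\ge2$ be an integer. If $k$ is large enough, then every neighbourhood $U$ of $\tau_k^*$ satisfies $\dim_H(U\cap\partial\cS)\ge2-1/r$.
\end{prop}

\begin{proof}
Take $k\ge2r+2$ so large that Proposition~\ref{prop:multi} holds and $\mu^{2r}>1-\frac1{8r}$ at $\tau_k^*$.

Consider the compact set of pairs $(d,q)$, where $d\in\Sigma$, $q$ is a power series with digits in $\{0,1,2\}$, and $q_0\ne d_0$. By Proposition~\ref{prop:greedy}, $\pi_\tau(q)\ne\pi_\tau(d)$ for all these pairs when $\tau=\tau_k^*$. The same is then true for all nearby $\tau$. As $\Sigma$ is shift-invariant, we may replace the condition $q_0\neq d_0$ by $q\ne d$.

Apply Lemma~\ref{lem:chart} at $\tau_k^*$ with $\e=1/3$. We take $\cC$ so small that its members begin with $1-z-\dots-z^k$, and $I\times J\subset U$ so small that
\begin{enumerate}
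\item[(a)] $\pi_\tau(q)=\pi_\tau(d)$ implies $q=d$, whenever $\tau\in I\times J$, $d\in\Sigma$ and $q$ is a power series with digits in $\{0,1,2\}$;
\item[(b)] $\theta_0:=\sup_I\theta<1$, and $\mu^{2r}>1-\frac1{8r}$ for all $\mu\in J$.
\end{enumerate}
Choose a large $L$ with $d^*_{L-1}=0$, and let $p$ be the part of $d^*$ of degree less than $L$. Let $\Sigma_L$ be the set of $d\in\Sigma$ whose part of degree less than $L$ is $p$. For large $L$, every series in $\cB$ which agrees with $f^*$ below degree $L$ lies in $\cC$ and is mapped by $\zeta$ into $V_0$.

\smallskip\noindent
\emph{Step 1: $\zeta(g_k-d)\in\partial\cS$ for all $d\in\Sigma_L$.} Any series in $\cB$ vanishing at this point lies in $\cC$. So it has the form $g_k-q$ with digits $q_n\in\{0,1,2\}$, and $q=d$ by (a). The point is therefore simple. If $d$ is a polynomial, Lemma~\ref{lem:bdry} shows that it lies in $\partial\cS$. The general case follows because polynomials are dense in $\Sigma_L$ and $\zeta$ is continuous.

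\smallskip\noindent
\emph{Step 2: many of these points have the same second coordinate.} A \emph{block} is a binary polynomial of degree at most $2r-2$, regarded as a word of length $2r$ ending in $0$. Call a block \emph{heavy} if it has at least $r$ ones, and \emph{light} otherwise. There are $4^{r-1}$ blocks of each kind. For any blocks $w_0,w_1,\dots$ we have
\begin{equation}\label{eq:d}
d=p+z^L\sum_{n\ge0}z^{2rn}w_n\in\Sigma_L.
\end{equation}

Let $\mu\in J$ and put $\bar y=(r-\frac12)/(1-\mu^{2r})$. For a real number $y$ and a block $w$, let $y'=\mu^{-2r}(y-w(\mu))$. Then
\[
y'-\bar y=\mu^{-2r}(y-\bar y-\rho),\qquad\text{where }\rho=w(\mu)-r+\tfrac12 .
\]
By (b), $\rho\in[\frac14,r]$ if $w$ is heavy and $\rho\in[-r,-\frac14]$ if $w$ is light. Suppose that $|y-\bar y|\le2r$. If $y\ge\bar y$ take any heavy block, and otherwise take any light block. In either case
\[
|y'-\bar y|\le\mu^{-2r}\bigl(2r-\tfrac14\bigr)\le2r .
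\]
So this step can be repeated indefinitely, with $4^{r-1}$ choices each time. Every resulting sequence of blocks satisfies $y=\sum_n\mu^{2rn}w_n(\mu)$.

We start from $y=\mu^{-L}(g_k-p)(\mu)$. Both $g_k-p$ and $g_k-p-z^L/(1-z)$ belong to $\cC$, so each has a zero in $J$. At the first of these zeros $y=0<\bar y$, and at the second $y=1/(1-\mu)>\bar y$. By continuity, $|y-\bar y|<2r$ for all $\mu$ in a non-degenerate interval $J'\subset J$.

Fix $\mu\in J'$. We have constructed a tree in which every vertex has $4^{r-1}$ children, and whose branches give series \eqref{eq:d} with $g_k(\mu)=d(\mu)$. By Step~1, each branch gives a point $(\la(d),\mu)\in U\cap\partial\cS$.

\smallskip\noindent
\emph{Step 3: the first coordinates are well separated.} Suppose that $d$ and $d'$ first differ in degree $n$. By \eqref{eq:theta} and (b),
\[
|d(t)-d'(t)|\ge(1-\theta_0)t^n\ge(1-\theta_0)2^{-n}\qquad(t\in I).
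\]
The derivatives of members of $\cC$ are uniformly bounded on $I$, so $|\la(d)-\la(d')|\ge c\,2^{-n}$ for a constant $c>0$. Push forward the uniform measure on the branches of the tree by $d\mapsto\la(d)$. An interval of length $c\,2^{-L-2rn}$ then has mass at most $4^{-(r-1)n}$. By the mass distribution principle, the horizontal section of $U\cap\partial\cS$ at height $\mu$ has Hausdorff dimension at least $1-1/r$.

By Marstrand's slicing theorem \cite[Chapter~7]{Fal}, a planar set has dimension at least $1+s$ if its horizontal sections have dimension at least $s>0$ for an interval of heights. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:islands}]
Let $V$ be the union of the neighbourhoods given by Theorem~\ref{thm:tool} for the points $\tau_k$ with $k\ge4$ and the points $\tau_k^*$ with $k$ large. Parts (i) and (ii) follow from Propositions~\ref{prop:corner} and~\ref{prop:multi}, and part (iii) from Proposition~\ref{prop:dim}.
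\end{proof}

\section{The area of $\partial\cS$}

We use the method of traps, introduced in \cite{CKW} and adapted to $\cN$ in \cite{Ros}. Here a single explicit trap works near every point of $\cN$. The deduction of zero area is in the spirit of the porosity argument in \cite{Esp2}, with rectangles in place of discs.

\begin{lemma}\label{lem:trap}
Every $\tau_0\in\cN$ has a neighbourhood $U$ and an $\eta>0$ with the following property. Let $\tau\in U$, let $p\in\cB$ be a polynomial of degree less than $n$, and suppose that $\pi_\tau(z^{-n}p)$ is at distance less than $\eta$ from one of the points $\pm(\frac12,\frac12)$. Then $\tau\in\cN$.
\end{lemma}

\begin{proof}
The set $A$ lies in the half-plane $y\ge x$ and meets the diagonal only at $(0,0)$ and $(1,1)$. The distance between its two halves is $\delta=\min_{f\in\cB}|\pi_\tau(f)|$, which is continuous in $\tau$ and vanishes at $\tau_0$. Choose $U$ and $\eta$ so that, for $\tau\in U$, we have $\delta<\eta$ and $A$ is at distance more than $5\eta$ from each of $\pm(\frac12,\frac12)$ and $(\frac32,\frac32)$.

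Suppose that $\delta>0$. The two halves of any piece of $A$, at any level, are at distance at most $\delta$. Pieces of high level have diameter less than $\delta$. By downward induction on the level, there is a polygonal path $\Gamma$ from $(0,0)$ to $(1,1)$ with vertices in $A$ and edges of length at most $\delta$.

Let $w=\pm\pi(z^{-n}p)$ be within $\eta$ of $(\frac12,\frac12)$. Consider the line parallel to the diagonal at distance $\eta$ below it, and extend both ends of $\Gamma$ and of $\Gamma+w$ to this line by perpendicular segments. The extended paths lie on one side of the line and their endpoints alternate along it, so they intersect. By the choice of $\eta$, the segments added to either path miss the other extended path. Hence $\Gamma$ meets $\Gamma+w$, and $\operatorname{dist}(A,A+w)\le\delta$.

This means that $|\pi(z^{-n}p+h)|\le\delta$ for some power series $h$ with digits in $\{-1,0,1\}$. But then $p+z^nh\in\cB$ and $|\pi(p+z^nh)|\le\mu^n\delta<\delta$, a contradiction.
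\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
The statement about dimension follows from Theorem~\ref{thm:islands}. For the area we use the strong density theorem \cite[Chapter~IV]{Saks}: almost every point of a measurable planar set is a density point with respect to rectangles with sides parallel to the axes and diameters tending to $0$.

Let $\tau_0=(\la,\mu)\in\partial\cS$, and let $f\in\cB$ vanish at $\tau_0$. Discarding countably many points, we may assume that the coefficients of $f$ are not eventually constant. We show that $\tau_0$ is not a density point of $\partial\cS$ in the above sense.

We have $\la\mu\le1/2$ by \cite[Lemma~2.3]{ShSo}. If both $\la$ and $\mu$ were multiple zeros of $f$, then Jensen's formula on the circle of radius $\rho$ would give $\rho^4/(\la\mu)^2\le(1-\rho^2)^{-1/2}$. For $\rho^2=4/5$ this says that $(\la\mu)^2\ge16/(25\sqrt5)>1/4$. So at most one of the two zeros has even order. If there is one, let $\sigma$ be the sign of $f$ in a punctured neighbourhood of it. Otherwise let $\sigma=1$.

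Fix $j$ with $\mu^j\le1-\mu$. For each of the infinitely many $n\ge1$ with $f_n\ne-\sigma$, put
\[
p=\sum_{i<n}f_iz^i-\sigma(z^n+\dots+z^{n+j-1})\in\cB .
\]
Let $\nu$ be either $\la$ or $\mu$, and write $f(t)\sim\kappa(t-\nu)^m$ as $t\to\nu$. The numbers $v_n=\nu^{-n}p(\nu)=\nu^{-n}(p-f)(\nu)$ are bounded, and $\sigma v_n\le-1+\nu^j/(1-\nu)\le0$. For $t=\nu+\nu^{n/m}s$ we have
\[
t^{-n-j}p(t)=\nu^{-j}(\kappa s^m+v_n)+o(1)\qquad(n\to\infty),
\]
locally uniformly in $s$. The equation $\nu^{-j}(\kappa s^m+v_n)=\sigma/2$ has a real solution which is bounded independently of $n$. This is clear for odd $m$, and for even $m$ it follows from $\sigma\kappa>0\ge\sigma v_n$. So there are constants $C,c>0$ such that, for large $n$, the inequality $|t^{-n-j}p(t)-\sigma/2|<\eta/2$ holds for all $s$ in an open subinterval of $[-C,C]$ of length $c$.

Apply this to both coordinates and use Lemma~\ref{lem:trap}. We obtain rectangles centred at $\tau_0$ with diameters tending to $0$, each of which contains an open subrectangle lying in $\cN$ and occupying a fixed proportion of its area. These subrectangles miss $\partial\cS$, as required.
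\end{proof}

\section{The holes and the boundary of $A$}

\begin{proof}[Proof of Theorem~\ref{thm:holes}]
Fix an even $j\ge4$, and let $\nu\in(0,1)$ satisfy $\nu+\nu^j=1$. Selmer \cite{Sel} proved that $z^j-z-1$ is irreducible over $\mathbb Q$. Since $-\nu$ is a root of it, $\nu$ has degree $j$. For $m>j$ put
\[
a=1+\frac{z^m}{1-z},\qquad b=z+z^j .
\]
Then $a-b\in\cB$, and $a-b$ tends to $+\infty$ as $z\uparrow1$. As $m\to\infty$ it converges locally uniformly to $1-z-z^j$, which is positive on $(0,\nu)$ and negative on $(\nu,1)$. So it has zeros $\la\to\nu$ and $\mu\to1$. For these parameters $A$ is connected, hence path connected \cite{Hata}, and so are its halves $X=\pi(\cX_1)$ and $Y=\pi(\cY_1)$. The halves share the points $\pi(a)=\pi(b)$ and $\pi(a+z^2)=\pi(b+z^2)$.

We claim that for large $m$ no point of $X$ lies directly below $\pi(b)$. Otherwise, for infinitely many $m$ there is a $q^{(m)}\in\cX_1$ with $q^{(m)}(\la)=b(\la)$ and $q^{(m)}(\mu)<b(\mu)<2$. Let $q$ be the limit of a subsequence. As $\mu\to1$, it has at most two non-zero digits, and $q(\nu)=1$. So $q=z^r+z^s$ with $1\le r<s$. Moreover $s\le j$, because $\nu^s\ge1-\nu=\nu^j$. Since $\nu$ has degree $j$, we get $s=j$ and $r=1$. Thus, far along the subsequence, $q^{(m)}-b$ has non-negative coefficients. This contradicts $q^{(m)}(\mu)<b(\mu)$.

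Fix a large $m$, for which also $a(\la)<1/\la$. By Lemma~\ref{lem:gap}, a point $P=(x,y)$ with $a(\la)<x<\min\{a(\la)+\la^2,1/\la\}$ lies between $X$ and $Y$. By Lemma~\ref{lem:loop}, some loop $\Gamma\subset A$ winds around $P$.

Let $M=\operatorname{diag}(\la,\mu)$. Since $P\notin A$ and $x<1/\la$, the point $P$ is not the image of any binary Laurent series. Hence $M^nP\notin A$ for all $n\ge0$. The loops $M^n\Gamma\subset A$ wind around these points and their diameters tend to $0$. So $A$ is not simply connected and has infinitely many complementary components. Finally, $\nu\to1$ as $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:box}]
As $\la,\mu>1/2$, both coordinate projections of $A$ are intervals. For $0\le x\le1/(1-\la)$ let $(x,\ell(x))$ be the lowest point of $A$ with first coordinate $x$. Let $E_j$ be the Borel set of those $x$ for which this point equals $\pi(a)$ for some binary $a$ with $a_j=1$.

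Choose $\eta>0$ so small that the number of binary words of length $n$ with at most $2\eta n$ ones is $o(\la^{-n})$. The numbers $a(\la)$, where $a$ begins with such a word, form a set of measure $o(1)$. Every other $x$ belongs to at least $\eta n-1$ of the sets $E_j$ with $\eta n\le j<n$. Since $1/(1-\la)>2$, for every large $n$ one of these sets has measure at least $\eta$. Fix such a $j$, and put $w=\la^j/(1-\la)$.

Let $x\in E_j$, and let $a$ be as in the definition of $E_j$. The piece of $A$ given by $a_0,\dots,a_{j-1}$ has width $w$ and contains $\pi(a)$ and $\pi(a-z^j)$. It therefore has a point at every height $y\in[\ell(x)-\mu^j,\ell(x))$, whereas $(x,y)\notin A$. So $\partial A$ has a point at each of these heights within horizontal distance $w$ of $x$.

The set $E_j$ contains at least $\eta/(8w)$ points at mutual distances at least $4w$. If $\la^{n+1}<\rho\le\la^n$, it follows that any cover of $\partial A$ by sets of diameter at most $\rho$ has at least
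\[
\frac{\eta}{8w}\cdot\frac{\mu^j}{\rho}\ge\frac{\eta(1-\la)}{8\rho}\Bigl(\frac\mu\la\Bigr)^{\eta n}
\]
members. Hence $\underline{\dim}_B\,\partial A\ge1+\eta\,(1-\log\mu/\log\la)>1$.
\end{proof}

\section{Open questions}

\begin{enumerate}
\item Do components of $\cS$ accumulate at every non-isolated point of $\partial\cS$? The contacts in Step~1 of the proof of Theorem~\ref{thm:tool} exist quite generally. What is missing is a point of the complement between them.
\item Is the local Hausdorff dimension of $\partial\cS$ at $\tau_k^*$ equal to $2-\log\be_2/\log\be_1$?
\item Is $A$ infinitely connected for almost every parameter with $\be_1\be_2<2$?
\item Does Theorem~\ref{thm:box} hold for Hausdorff dimension?
\end{enumerate}

\end{document}
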